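\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\QK}{\mathbb{K}}
\newcommand{\Pol}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}

\DeclareMathOperator{\Gauss}{Gauss}
\DeclareMathOperator{\Kac}{Kac}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Strong connectedness and the Kac property]{Gaussian Parts, Strong Connectedness and the Kac Property: a Short Proof}
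\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Franz, Freslon and Skalski which places the strongly connected component of the identity of a compact quantum group between its Gaussian part and its Kac part. The argument uses only the Hopf algebra axioms and the diagonalisability of the square of the antipode.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A Brownian motion on a compact Lie group has continuous paths, so it never leaves the connected component in which it starts. Quantum L\'evy processes, which go back to Accardi, Sch\"urmann and von Waldenfels (\cite{ASW}), have no paths, and Sch\"urmann singled out the Gaussian ones by an algebraic condition: the generator should vanish on the cube of the kernel of the counit (\cite[Section 5.1]{Sch}). Such processes can be confined to a surprisingly small quantum subgroup. On $SU_q(2)$ with $0<|q|<1$, for instance, they all live on a circle (\cite{SS}).

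Franz, Freslon and Skalski explained this in \cite{FFS} by comparing three quantum subgroups of a compact quantum group $\QG$. The \emph{Gaussian part} $\Gauss(\QG)$ is the smallest one carrying all Gaussian generators. The \emph{strongly connected component of the identity} $\QG^{00}$ is cut out by the intersection of the powers of the kernel of the counit. The \emph{Kac part} $\Kac(\QG)$, which originates in \cite{Sol}, is the largest one whose antipode $S$ is involutive. The main structural result of their paper is the following.

\begin{thmx}[Franz--Freslon--Skalski]\label{thm:A}
Every compact quantum group $\QG$ satisfies
\begin{equation*}
\Gauss(\QG)\subset \QG^{00}\subset \Kac(\QG).
\end{equation*}
\end{thmx}

The purpose of this note is to give a simpler proof, in the same generality. (The computations of particular Gaussian parts, which make up the last two sections of \cite{FFS}, are a separate matter and are not revisited.)

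There are two things to show: that $\QG^{00}$ is a quantum subgroup, after which the first inclusion is immediate, and that it is of Kac type. In \cite{FFS}, which contains the only earlier proof we know of, the first point is obtained from the duality between coideals and subalgebras of the convolution algebra (Proposition 4.1 there). For the second, one finds generators for the ideal of $\Kac(\QG)$ among the coefficients of irreducible representations (Lemma 3.9 and Corollary 3.10). The unitarity relations of a representation and of its conjugate are then combined into a system of quadratic equations for these generators, which is iterated while keeping track of the Woronowicz eigenvalues attached to the indices (Proposition 4.11).

Here the first point follows from the fact that a decreasing sequence of finite-dimensional spaces stabilises. For the second we need neither generators nor relations. Writing $K_1$ for the kernel of the counit and $R$ for the range of $D=S^2-\id$, the argument is the line
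\begin{equation*}
R=D(R)\subset D(K_1^2)\subset RK_1+K_1R,
\end{equation*}
which pushes $R$ into every power of $K_1$. Compactness serves only to guarantee the first equality, so the proof applies to any Hopf algebra on which $S^2$ is diagonalisable.

The ingredients have precedents. Induction along the powers of $K_1$ is also the last step in \cite{FFS}, and the fact that $S$ acts as $-\id$ on $K_1/K_1^2$ appears, as a statement on cocycles, in the proof of \cite[Theorem 3.11]{FFS}. The underlying principle, that $S^2$ is unipotent along a suitable filtration, is known in Hopf algebra theory: see Aguiar and Lauve \cite[Proposition 7]{AL} for connected graded Hopf algebras and Grinberg \cite{Gri} for connected increasing filtrations. Closest to our use of it is a step in the proof of \cite[Theorem 2.2]{BGZ}, where Brown, Gilmartin and Zhang pass from $S^4=\id$ to $S^2=\id$ by using the powers of $K_1$ to exclude the eigenvalue $-1$.

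The note is arranged as follows. Section \ref{sec:Gaussianpart} fixes the definitions and recalls why $S^2$ is diagonalisable. Theorem \ref{thm:A} is proved in Section \ref{sec:strong}. Section \ref{sec:examples}, which is not needed for the proof, contains two examples. No result of \cite{FFS} is used, and the only theorem we quote is that representations of compact quantum groups are unitarisable.

\section{Gaussian functionals and compact quantum groups}\label{sec:Gaussianpart}

This section contains only standard material; general references are \cite{DK} and \cite{NT}.

\subsection{Gaussian functionals}

Let $\B$ be a complex Hopf algebra with coproduct $\Delta$, counit $\varepsilon$ and antipode $S$. For subspaces $V,W\subset\B$ we write $VW$ for the span of the products $vw$ with $v\in V$ and $w\in W$. Consider the ideals
\begin{equation*}
K_1=\ker(\varepsilon),\qquad K_n=K_1^{\,n},\qquad K_\infty=\bigcap_{n\geqslant 1}K_n.
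\end{equation*}

\begin{definition}
A \emph{Gaussian functional} on a Hopf $*$-algebra $\B$ is a hermitian linear map $\phi:\B\to\C$ which vanishes on $1$ and on $K_3$ and satisfies $\phi(b^*b)\geqslant 0$ for $b\in K_1$.
\end{definition}

\subsection{Compact quantum groups}

A \emph{representation} with coefficients in a Hopf $*$-algebra $\B$ is a matrix $u\in M_n(\B)$ with $\Delta(u_{ij})=\sum_k u_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Its inverse is the matrix $(S(u_{ij}))$, so $u$ is unitary exactly when $S(u_{ij})=u_{ji}^*$ for all $i,j$. As in \cite{DK}, a \emph{compact quantum group} $\QG$ is given by a Hopf $*$-algebra $\Pol(\QG)$ spanned by coefficients of unitary representations. We use the following basic fact (\cite{Wor}; see \cite{DK} for the algebraic setting).

\begin{theorem}[Woronowicz]\label{thm:unitary}
For each representation $u\in M_n(\Pol(\QG))$ of a compact quantum group there is $F\in GL_n(\C)$ such that $FuF^{-1}$ is unitary.
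\end{theorem}

The next consequence is well known, and we include the proof for completeness.

\begin{lemma}\label{lem:diagonal}
The algebra $\Pol(\QG)$ is spanned by eigenvectors of $S^2$.
\end{lemma}

\begin{proof}
Let $u$ be a unitary representation. Then $\overline{u}=(u_{ij}^*)$ is a representation, so $v=F\overline{u}F^{-1}$ is a unitary representation for some $F$. Conjugating $u$ and $v$ by scalar unitary matrices does not change the span of their coefficients. By the singular value decomposition we may therefore assume that $F$ is diagonal with entries $f_i>0$, so that $v_{ij}=(f_i/f_j)u_{ij}^*$. Then
\begin{equation*}
S^2(u_{ij})=S(u_{ji}^*)=\frac{f_i}{f_j}\,S(v_{ji})=\frac{f_i}{f_j}\,v_{ij}^*=\frac{f_i^2}{f_j^2}\,u_{ij}.\qedhere
\end{equation*}
\end{proof}

\subsection{The Gaussian part and the Kac part}

A \emph{Hopf $*$-ideal} of $\B$ is an ideal $\I\subset K_1$ which is stable under $*$ and $S$ and satisfies $\Delta(\I)\subset \I\otimes\B+\B\otimes\I$. A \emph{quantum subgroup} $\QH$ of $\QG$ is given by a quotient $\Pol(\QH)=\Pol(\QG)/\I_\QH$ by a Hopf $*$-ideal. It is again a compact quantum group, since unitary representations pass to the quotient. The notation $\QH\subset\QK$ means that $\I_\QK\subset\I_\QH$, and $\QH$ is \emph{of Kac type} if $S^2=\id$ on $\Pol(\QH)$.

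\begin{definition}\label{def:parts}
The \emph{Gaussian part} $\Gauss(\QG)$ corresponds to the largest Hopf $*$-ideal of $\Pol(\QG)$ annihilated by every Gaussian functional. The \emph{Kac part} $\Kac(\QG)$ is the quantum subgroup of Kac type which contains all the others.
\end{definition}

\begin{remark}
Both objects exist. For the first, take the sum of all Hopf $*$-ideals with the stated property. For the second, take the ideal generated by the range of $D=S^2-\id$. It is a Hopf $*$-ideal because $\varepsilon D=0$, $SD=DS$, $\Delta D=(D\otimes S^2+\id\otimes D)\Delta$ and $D(x)^*=-D(S^2(x)^*)$.
\end{remark}

\section{Strong connectedness}\label{sec:strong}

We now establish two properties of the ideal $K_\infty$, and Theorem \ref{thm:A} will follow at once.

\subsection{The strongly connected component of the identity}

\begin{proposition}\label{prop:hopf}
In any Hopf $*$-algebra $\B$, the ideal $K_\infty$ is a Hopf $*$-ideal.
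\end{proposition}

\begin{proof}
The maps $*$ and $S$ preserve $K_1$ and reverse products, so they preserve each $K_n$ and hence $K_\infty$. For $1\leqslant n\leqslant\infty$ let $\pi_n:\B\to\B/K_n$ be the quotient map. Given $x\in K_\infty$, we must check that $(\pi_\infty\otimes\pi_\infty)\Delta(x)=0$.

Multiplying $2n$ copies of the inclusion $\Delta(K_1)\subset K_1\otimes\B+\B\otimes K_1$ gives
\begin{equation*}
\Delta(K_{2n})\subset K_n\otimes\B+\B\otimes K_n,
\end{equation*}
so $(\pi_n\otimes\pi_n)\Delta(x)=0$ for all finite $n$. Choose a finite-dimensional subspace $V$ with $\Delta(x)\in V\otimes V$. The decreasing sequence $V\cap K_n$ stabilises, so $V\cap K_n=V\cap K_\infty$ for some finite $n$. For this $n$ the map $\pi_\infty|_V$ factors through $\pi_n|_V$, and the claim follows.
\end{proof}

\begin{definition}
The \emph{strongly connected component of the identity} of a compact quantum group $\QG$ is the quantum subgroup $\QG^{00}$ given by $\Pol(\QG^{00})=\Pol(\QG)/K_\infty$.
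\end{definition}

\subsection{The Kac property}

The main step involves neither representations nor the involution.

\begin{proposition}\label{prop:kac}
Let $\B$ be a Hopf algebra spanned by eigenvectors of $S^2$. Then $S^2(x)-x\in K_\infty$ for all $x\in\B$.
\end{proposition}

\begin{proof}
Put $D=S^2-\id$ and $R=D(\B)$. By assumption $R$ is spanned by eigenvectors of $D$ with non-zero eigenvalues, so $D(R)=R$.

For $x\in\B$ the antipode and counit axioms give, in Sweedler's notation,
\begin{equation*}
2\varepsilon(x)1-x-S(x)=\sum\big(x_{(1)}-\varepsilon(x_{(1)})1\big)\big(S(x_{(2)})-\varepsilon(x_{(2)})1\big)\in K_2.
\end{equation*}
Subtracting the same relation for $S(x)$ in place of $x$ leaves $D(x)\in K_2$. Thus $R\subset K_2$.

As $S^2$ is multiplicative, $D(ab)=D(a)S^2(b)+aD(b)$, and this lies in $RK_1+K_1R$ when $a,b\in K_1$. Altogether,
\begin{equation*}
R=D(R)\subset D(K_2)\subset RK_1+K_1R.
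\end{equation*}
Hence $R\subset K_n$ implies $R\subset K_{n+1}$, and starting from $n=2$ we obtain $R\subset K_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:hopf}, $K_\infty$ is a Hopf $*$-ideal of $\Pol(\QG)$. Every Gaussian functional annihilates it, because $K_\infty\subset K_3$, so $\Gauss(\QG)\subset\QG^{00}$. By Lemma \ref{lem:diagonal} and Proposition \ref{prop:kac} we have $S^2=\id$ on $\Pol(\QG)/K_\infty$. Thus $\QG^{00}$ is of Kac type, and $\QG^{00}\subset\Kac(\QG)$.
\end{proof}

\section{Examples}\label{sec:examples}

We end by returning to the example from the introduction, and by showing that the assumption on $S^2$ cannot be omitted.

\begin{example}
Let $q$ be real with $0<|q|<1$. The $*$-algebra $\Pol(SU_q(2))$ is generated by the coefficients of the unitary representation
\begin{equation*}
\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix}.
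\end{equation*}
Hence $S(\gamma)=-q\gamma$, and Proposition \ref{prop:kac} gives $(q^2-1)\gamma\in K_\infty$. All Gaussian functionals therefore factor through the quotient by the $*$-ideal generated by $\gamma$, which is $\Pol(\T)$, as found in \cite{SS}.
\end{example}

\begin{example}
The following Hopf algebra appears in \cite{Gri}; we add an involution and a functional. Let $\B$ be the free unital $*$-algebra on self-adjoint elements $x,y,z\in\ker(\varepsilon)$, with $x$ and $y$ primitive and
\begin{equation*}
\Delta(z)=z\otimes 1+x\otimes y+1\otimes z.
\end{equation*}
Here $K_n$ is spanned by the words of length at least $n$, so $K_\infty=\{0\}$. On the other hand $S(z)=xy-z$, so that $S^2(z)-z=yx-xy\neq 0$. Define a linear functional by
\begin{equation*}
\phi(x^2)=\phi(y^2)=1,\qquad \phi(xy)=i,\qquad \phi(yx)=-i,
\end{equation*}
and $\phi=0$ on all other words. It is hermitian, and $\phi(b^*b)=|\lambda+i\mu|^2$ for $b\in\lambda x+\mu y+\C z+K_2$, so it is Gaussian. Since $\phi(S^2(z)-z)=-2i$, it factors through no Hopf quotient with involutive antipode. Thus even the inclusion of the Gaussian part in the Kac part fails for general Hopf $*$-algebras.
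\end{example}

\end{document}
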